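\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\LL}{{\mathcal L}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Reconstruction from critical values]{Reconstruction of Morse polynomials from their critical values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a general polynomial of degree $d$ in $n$ variables is determined, up to an affine change of coordinates, by its critical values alone if $n(d-2)>d$. This covers all cases beyond the simple and parabolic ones, in particular all degrees $d\geq 5$ in the plane. We prove the same for lower deformations of all non-simple quasihomogeneous singularities. We also show that every projective manifold of dimension at least two can be recovered from its Hilbert polynomial and the critical values of one general Lefschetz pencil of high degree.
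\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
How many polynomials have a given set of critical values? In one variable this question goes back to Hurwitz and Thom \cite{Th}. The map sending a function to the collection of its critical values is called the {\em Lyashko--Looijenga map}. For the miniversal deformation of a simple singularity it is a finite branched covering \cite{Lo}, \cite{Ly}. For parabolic singularities it is still a finite covering over the collections of distinct values \cite{Jaw}, and its degree was computed in \cite{HR}. In all these cases the critical values are free parameters, and the many functions sharing them are distinguished by their vanishing cycles. Vassiliev's isotopy classification of real Morse polynomials of degree four on $\R^2$ \cite{V} rests on this covering property. Much less is known about the map for other singularities, see the problems in \S 1 of \cite{Vp}.

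Below we answer the question for general polynomials in all remaining degrees and dimensions. The answer is opposite to the classical one: the critical values determine the polynomial, and no information on vanishing cycles is needed.

\subsection{Stating the problem}

\begin{definition} \rm
A polynomial $\C^n\to\C$ of degree $d$ is {\em non-dis\-cri\-mi\-nantal} if its principal homogeneous part has an isolated critical point. Such a polynomial has $\mu=(d-1)^n$ critical points, counted with multiplicities. We call it {\em strictly Morse} if it has $\mu$ different complex critical values.
\end{definition}

A statement holds for a {\em general} element of an irreducible variety if it holds on a non-empty Zariski open subset.

Let $d\geq 3$. Up to affine changes of coordinates, non-discriminantal polynomials depend on
$$N=\binom{n+d}{n}-n(n+1)$$
parameters. We have $N=\mu$ if $n=1$ or $(n,d)=(2,3)$, $(2,4)$, $(3,3)$. These cases correspond to the simple singularities $A_{d-1}$, $D_4$ and the parabolic singularities $X_9$, $P_8$. In all other cases $n(d-2)>d$ and $N<\mu$. For example, $N=15$ and $\mu=16$ for quintics in two variables.

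\begin{theorem}
\label{main}
Let $n(d-2)>d$, and let $f$ be a general polynomial of degree $d$ on $\C^n$. Then every non-discriminantal polynomial of degree $d$ on $\C^n$ with the same critical values as $f$ is obtained from $f$ by an affine change of coordinates.
\end{theorem}

Thus the Lyashko--Looijenga map is birational from the moduli space of polynomials onto its image. In other words, the symmetric functions of the critical values generate the field of all rational affine invariants of polynomials. In higher dimensions a small part of the critical values is enough.

\begin{theorem}
\label{few}
If $n(d-2)\geq 3d-1$, then the conclusion of Theorem \ref{main} holds for every non-discriminantal polynomial of degree $d$ having at least $2N$ critical values in common with $f$.
\end{theorem}

For instance, a general cubic polynomial in $n\geq 8$ variables is determined by any $(n^3+5n+6)/3$ of its $2^n$ critical values. By a dimension count, fewer than $N$ values never suffice.

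\begin{corollary}
\label{real}
Let $n(d-2)>d$. Let $f$ and $\tilde f$ be real non-discriminantal polynomials of degree $d$ with the same complex critical values, $f$ being general. Then they differ by a real affine change of coordinates. In particular, $\tilde f$ is isotopic to $f$ or to its mirror image in the space of real Morse polynomials with non-discriminantal principal parts.
\end{corollary}

So, starting from degree five, the critical values of a general polynomial on $\R^2$ determine its passport, its set-valued invariant in the sense of \cite{V}, and its isotopy class up to a reflection. In degree four, by contrast, the covering property shows that any nine distinct real numbers occur as the critical values in each of the 45460 classes with nine real critical points counted in \cite{V}.

\begin{remark} \rm
The word ``general'' cannot be omitted. Let $p$ and $\tilde p$ be inequivalent polynomials of degree $d\geq 4$ in one variable with the same $d-1$ distinct critical values, and let $q$ be a general polynomial of degree $d$. Then $p(x)+q(y)$ and $\tilde p(x)+q(y)$ are inequivalent strictly Morse polynomials with the same critical values.
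\end{remark}

\subsection{Lower deformations of quasihomogeneous singularities}
\label{lowint}

Give the variables $x_i$ positive integer weights $w_i$. Let $f_0$ be a quasihomogeneous polynomial of degree $d>2\max w_i$ with an isolated critical point. After splitting off a quadratic form, every non-Morse quasihomogeneous singularity has this form. Put
$$\sigma=\sum_{i=1}^n (d-2w_i).$$
The singularity $f_0$ is non-simple if and only if $\sigma\geq d$, see \cite{Sa}. Choose a monomial basis of its local algebra, and let $e_j$ be the elements of this basis of weighted degree less than $d$. The {\em lower deformation} of $f_0$ is the affine space $M$ of all polynomials
$$f_0+\sum_j\lambda_je_j .$$

Denote by $P_k$ the space of polynomials of weighted degree at most $k$. Let $G$ be the group of polynomial automorphisms $(\phi_1,\dots,\phi_n)$ of $\C^n$ with $\phi_i\in P_{w_i}$. If all weights equal 1, then $G$ is the affine group and $\sigma=n(d-2)$.

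\begin{theorem}
\label{lower}
Let $f_0$ be non-simple, and let $f$ be a general element of its lower deformation $M$. Then every polynomial in $M$ with the same critical values as $f$ is $G$-equivalent to $f$.
\end{theorem}

This theorem also applies to parabolic singularities. For example, a general polynomial of degree four in two variables is determined by its nine critical values together with the $j$-invariant of its principal part.

\subsection{Lefschetz pencils}

Let $X\subset\PP^r$ be a connected complex projective manifold. A {\em pencil of degree $m$} on $X$ is a pair $s_0,s_1\in H^0(X,\OO(m))$. It is a {\em Lefschetz pencil} if the divisor $\{s_1=0\}$ is smooth, $s_0$ vanishes transversally on it, and the function $\varphi=s_0/s_1$ on its complement has only Morse critical points, with distinct critical values.

\begin{theorem}
\label{pencil}
For every $r$ and every polynomial $\chi$ of degree $n\geq2$ there is a number $m_0$ with the following property. Let $X\subset\PP^r$ be any connected manifold with Hilbert polynomial $\chi$, and let $\varphi$ be defined by a general pencil of degree $m\geq m_0$ on $X$. Let $\tilde\varphi$ be defined by a Lefschetz pencil of degree $m$ on any connected manifold $\tilde X\subset\PP^r$ with the same Hilbert polynomial. If $\varphi$ and $\tilde\varphi$ have the same critical values, then there is an isomorphism $\iota:\tilde X\to X$ with $\tilde\varphi=\varphi\circ\iota$.
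\end{theorem}

Only the pencil is assumed to be general here, and not the manifold. For curves the statement is false, already for $X=\PP^1$.

The critical values of a pencil are the intersection points of a line with the dual hypersurface of $X$ embedded by $\OO(m)$. A generic Torelli theorem for linear sections of {\em general} hypersurfaces was proved in \cite{Pa}, see also \cite{PRT}; it does not apply to dual hypersurfaces, which are very singular. The critical values of pencils of plane cubics were studied in \cite{Vak}. For surfaces, Theorem \ref{pencil} is related to Chisini's problem of recovering a surface from the branch curve of its projection to a plane, see \cite{Ku}. In place of this curve we use only the finite set of its tangent lines through one point.

\subsection{About the methods}

Theorems \ref{main}, \ref{few} and \ref{pencil} follow the variational approach to Torelli problems of Carlson and Griffiths \cite{CG}: a general fibre of a map is reconstructed from the infinitesimal geometry of its image. The Euclidean algorithm in Lemma \ref{hess} is an analogue of Donagi's symmetrizer construction \cite{Do}. Like that construction, it does not always reach the linear functions: it fails to give anything below degree $d$ when $d$ divides $2n+1$, in particular for plane quintics. (For the corresponding difficulty in Hodge theory see \cite{Vo}.) We therefore use it only to find the Hessians at the critical points, and then differentiate once more. The resulting operator is an elementary version of the grading operator of a Frobenius manifold written in canonical coordinates \cite{Du}, but no results of that theory are needed.

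The proof of Theorem \ref{lower} is topological. For non-simple singularities the Euler--Jacobi formula removes the ramification of the Lyashko--Looijenga map along the caustic. The final step recovers a family of functions from its discriminant, as in \cite{Wi}. Lemma \ref{equiv} adapts the argument of Mather and Yau \cite{MY}, and \S\ref{endpen} uses determinantal equations of the kind studied in \cite{EKS}.

We do not enumerate the isotopy classes in degrees $d\geq5$, and we do not describe the exceptional sets in the theorems. For unequal weights, the analogue of Theorem \ref{main} with a varying principal part is not proved here.

\section{Filtered Jacobian algebras}

In this section the weights are arbitrary, as in \S\ref{lowint}. A polynomial $f\in P_d$ is non-discriminantal if its part $f_0$ of weighted degree $d$ has an isolated critical point. The Milnor number of $f_0$ is denoted by $\mu$.

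\subsection{Filtration and residue}

Let $J$ be the ideal generated by the partial derivatives of $f$. Put $R=\C[x]/J$, and let $F_k\subset R$ be the image of $P_k$. Let $h\in R$ be the class of the Hessian determinant of $f$. We use the following standard facts, see \S\S 5, 12 of \cite{AVGZ}, vol.~I, and Chapter 5 of \cite{GH}.

\begin{proposition}
\label{std}
Let $f$ be non-discriminantal.

a$)$ The graded algebra associated with $R$ is the local algebra of $f_0$. The spaces $F_k$ form algebraic vector bundles over the set of non-discriminantal polynomials. The space $J\cap P_k$ consists of the derivatives $\xi f$ along the vector fields $\xi=\sum\xi_i\,\partial/\partial x_i$ with $\xi_i\in P_{k-d+w_i}$.

b$)$ The sum $\Res:R\to\C$ of the Grothendieck residues at all critical points defines a non-degenerate pairing $\Res(gg')$ on $R$. The annihilator of $F_k$ is $F_{\sigma-1-k}$; in particular $\Res$ vanishes on $F_{\sigma-1}$. If $f$ is Morse, with critical points $p_i$, then $\Res g=\sum g(p_i)/h(p_i)$.
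\end{proposition}

Part a) holds because the partial derivatives of $f_0$ form a regular sequence. Part b) combines local duality with the Euler--Jacobi formula.

Let $E=\sum w_ix_i\,\partial/\partial x_i$ be the Euler field. Since $f-\frac1dEf\in P_{d-1}$, the class of $f$ in $R$ belongs to $F_{d-1}$.

If $f$ is strictly Morse, we identify $R$ with the algebra $\C^\mu$ of functions on the set of its critical values. Thus two strictly Morse polynomials $f,\tilde f$ with the same critical values have {\em the same} algebra $R$ and the same class in it. They define two filtrations $F_k$, $\tilde F_k$ and two Hessians $h,\tilde h$.

If $f_t$ is a holomorphic family of functions and $p_t$ is a holomorphic family of their critical points, then
\begin{equation}
\label{var}
\frac{d}{dt}f_t(p_t)=\dot f_t(p_t).
\end{equation}

\subsection{A criterion of equivalence}

\begin{lemma}
\label{equiv}
Let $f,\tilde f$ be strictly Morse polynomials with the same critical values. If $F_{w_i}=\tilde F_{w_i}$ for all $i$, then $f$ and $\tilde f$ are $G$-equivalent.
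\end{lemma}

\noindent{\it Proof.}
By assumption, the value-preserving bijection between the two critical sets and its inverse are restrictions of polynomial maps $\phi,\psi$ whose $i$-th components lie in $P_{w_i}$. By Proposition \ref{std}a), the Jacobian ideals contain no non-zero elements of $P_{w_i}$. Hence $\phi$ and $\psi$ are inverse to each other, and belong to $G$. So we can assume that $f$ and $\tilde f$ have the same critical points and the same values at them.

The polynomial $f_t=(1-t)f+t\tilde f$ is non-discriminantal for all $t$ outside a finite subset of $\C$. For these $t$ it has exactly the given $\mu$ critical points, so its Jacobian ideal is the ideal $J$ of these points. The tangent space of the orbit $Gf_t$ at $f_t$ is therefore $J\cap P_d$. It has constant dimension and contains $\dot f_t=\tilde f-f$. By Mather's lemma (\cite{Ma}, Lemma 3.1), the connected curve $\{f_t\}$ lies in one orbit. \hfill $\Box$

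\subsection{Lifting of deformations}

\begin{lemma}
\label{lift}
Let $T,T'$ be complex algebraic varieties, $T$ smooth and irreducible, and let $\Gamma\subset T\times T'$ be a constructible set. Then there is a non-empty Zariski open set $T^0\subset T$ such that through every point of $\Gamma$ lying over $T^0$ there passes a germ of a holomorphic section of the projection $\Gamma\to T$.
\end{lemma}

\noindent{\it Proof.}
Split $\Gamma$ into finitely many smooth locally closed subvarieties. By generic smoothness, their projections are submersions at all points over a suitable $T^0$. \hfill $\Box$

\subsection{General points of the caustic}
\label{cau}

Let $p$ be a critical point of $f$ of type $A_2$, and let $v$ span the kernel of the Hessian matrix at $p$. Consider a linear family of perturbations $f+g$ containing all linear terms. By the normal form of the versal deformation of $A_2$, the critical values at the two critical points close to $p$ are
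\begin{equation}
\label{cusp}
a\pm\tau^{3/2}.
\end{equation}
Here $a$ and $\tau$ are holomorphic functions of the parameters, $da(g)=g(p)$ at $f$, and $d\tau(g)$ at $f$ is a fixed non-zero multiple of $\partial_vg(p)$. A loop around the hypersurface $\{\tau=0\}$ permutes these two critical points.

\begin{lemma}
\label{codim}
Outside an algebraic subset of codimension at least two in the affine space $f_0+P_{d-1}$, every polynomial either is Morse or has a single non-Morse critical point, which is of type $A_2$. The second case does occur. The same holds in the lower deformation $M$.
\end{lemma}

\noindent{\it Proof.}
Since $d>2\max w_i$, the space $P_{d-1}$ contains all polynomials of ordinary degree at most two. Consider the triples $(f,p,[v])$ such that $p$ is a critical point of $f\in f_0+P_{d-1}$ and $v\neq0$ lies in the kernel of its Hessian matrix. They form an affine bundle over $\C^n\times\PP^{n-1}$, whose total space is irreducible of dimension $\dim P_{d-1}-1$. The condition that $p$ is of type $A_2$ is open. It is satisfied somewhere: choose $p,v$ with $\partial_v^3f_0(p)\neq0$ and adjust the 2-jet at $p$. So the polynomials with a critical point worse than $A_2$ have codimension at least two.

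The functionals $\partial_vg(p)$ for two different points $p$ are independent on quadratic polynomials. Hence the hypersurfaces $\{\tau=0\}$ defined by two different $A_2$ points are transversal, which proves the first statement. Non-Morse polynomials form a hypersurface: it is defined by the vanishing of the determinant of multiplication by $h$, and it contains $f_0$. This proves the second statement.

Finally, the subgroup of $G$ consisting of the maps $x_i\mapsto x_i+P_{w_i-1}$ acts on $f_0+P_{d-1}$ and preserves singularity types. By Proposition \ref{std}a), $M$ is transversal to its orbits. So codimensions of invariant subsets are preserved by restriction to $M$. \hfill $\Box$

\section{Reconstruction of polynomials of a given degree}

In this section all weights equal 1 and $\sigma=n(d-2)>d$. We write $AB$ for the linear span of all products of elements of two subspaces $A,B\subset R$. Then $F_aF_b=F_{a+b}$ for $a,b\geq0$.

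\subsection{Reconstruction of the Hessians}

\begin{lemma}
\label{hess}
There is an integer $m\neq0$, depending only on $n$ and $d$, with the following property. If $f,\tilde f$ are strictly Morse polynomials with the same critical values and $F_d=\tilde F_d$, then the vectors $h^m,\tilde h^m\in\C^\mu$ are proportional.
\end{lemma}

\noindent{\it Proof.}
Put $(A:B)=\{g\in R\mid gB\subset A\}$. For $0\leq b\leq a\leq\sigma-1$ we have
\begin{equation}
\label{quot}
(F_a:F_b)=F_{a-b}.
\end{equation}
Indeed, by Proposition \ref{std}b) the inclusion $gF_b\subset F_a$ means that $g$ annihilates $F_bF_{\sigma-1-a}=F_{\sigma-1-(a-b)}$.

Call a pair of integers $(m,a)$ with $0\leq a\leq\sigma-1$ {\em common} if $h^mF_a=\tilde h^m\tilde F_a$. The pair $(0,d)$ is common. The orthogonal complement of $F_d$ for the standard bilinear form $\sum u_iv_i$ on $\C^\mu$ is $h^{-1}F_{\sigma-1-d}$, so the pair $(-1,\sigma-1-d)$ is also common. By (\ref{quot}), if $(m,a)$ and $(m',b)$ are common and $a\geq b$, then so is $(m-m',a-b)$.

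Apply the Euclidean algorithm to the second entries of our two pairs. It ends with a common pair $(m,0)$. The two pairs stay linearly independent at each step, so $m\neq0$. Since $F_0=\tilde F_0=\C$, the lemma follows. \hfill $\Box$

\subsection{Reconstruction of the affine functions}

Let $f$ be strictly Morse, and let $g$ be any polynomial. For small $t$, let $h_i(t)$ be the Hessian determinant of $f+tg$ at its critical point close to $p_i$. Define $\LL g\in R=\C^\mu$ by
$$(\LL g)_i=\dot h_i(0)/h_i(0).$$
If $H$ is the Hessian matrix of $f$, then
$$\LL g=\operatorname{tr}(H^{-1}\nabla^2g)-h^{-1}(\nabla h)^TH^{-1}\nabla g .$$
So $\LL$ is linear in $g$ and algebraic in $f$.

\begin{lemma}
\label{ident}
For any polynomial $g$ and any polynomial vector field $\xi$, the following identities hold in $R$:
$$\LL(\xi f)=2\dv\xi,\qquad \LL(fg)=f\LL g+ng.$$
\end{lemma}

\noindent{\it Proof.}
Let $\phi_t$ be the local flow of $\xi$. Replacing $f$ by $f\circ\phi_t$ multiplies the Hessian determinant at a critical point by the square of the Jacobian of $\phi_t$. This gives the first identity. For the second one, put $c=f(p_i)$ and write $fg=cg+(f-c)g$. The perturbation $t(f-c)g$ keeps the point $p_i$ critical and multiplies the Hessian matrix there by $1+tg(p_i)$. \hfill $\Box$
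\medskip

The elements of $J\cap P_d$ are derivatives of $f$ along affine vector fields, which have constant divergence. Hence the restriction of $\LL$ to $P_d$ induces a linear map
$$L:F_d\to R/\C .$$
Suppose that $g\in F_d$ and $fg\in F_d$. Then the class
$$Dg=L(fg)-fL(g)\ \in\ R/(\C+\C f)$$
is well defined. Note that $L(fg)$ is computed here from a representative of $fg$ of degree at most $d$, and not from the product of the two polynomials. Put
$$S=\Big\{g\in F_d\ \Big|\ fg\in F_d,\ \ Dg=\Big(n-\frac{2(n+1)}d\Big)g\Big\}.$$
This subspace of $R$ depends only on the class of $f$, the subspace $F_d$ and the map $L$.

\begin{proposition}
\label{affine}
For every strictly Morse polynomial we have $F_1\subset S$. For a general polynomial, $S=F_1$.
\end{proposition}

\noindent{\it Proof.}
Let $g\in P_k$, $1\leq k\leq d$, and suppose that $fg\equiv r \pmod J$ with $r\in P_d$. The polynomial $(f-\frac1dEf)g-r$ lies in $J\cap P_{d-1+k}$. So it equals $\zeta f$ for a vector field $\zeta$ with coefficients in $P_k$. Thus
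$$r=fg-\xi f,\qquad \xi=\frac gdE+\zeta .$$
We have $\dv\xi\equiv\frac{n+k}{d}g$ modulo $P_{k-1}$. By Lemma \ref{ident},
\begin{equation}
\label{eigen}
\LL r-f\LL g=ng-2\dv\xi\equiv\Big(n-\frac{2(n+k)}d\Big)g \pmod{F_{k-1}} .
\end{equation}
Since $f\in F_{d-1}$, we have $fF_1\subset F_d$, and the case $k=1$ of (\ref{eigen}) gives $F_1\subset S$.

Now take $f=\sum(x_i^d/d-a_ix_i)$. For general $a_i$ this polynomial is strictly Morse, and its class in $R$ lies in $F_1$. Suppose that $g\in S\cap F_k$ with $2\leq k\leq d$. Then (\ref{eigen}) gives
$$\frac{2(k-1)}d\,g\in F_{k-1}+\C+\C f=F_{k-1}.$$
By descending induction, $S=F_1$ for this $f$.

Finally, $S$ is isomorphic to the kernel of the map
$$F_d\oplus F_d\to R\oplus R/(\C+\C f)$$
sending $(g,r)$ to the pair consisting of $r-fg$ and $Lr-fLg-(n-\frac{2(n+1)}d)g$. This is a morphism of algebraic vector bundles over the irreducible variety of strictly Morse polynomials. The dimension of its kernel is upper semicontinuous, so $S=F_1$ on a non-empty Zariski open set. \hfill $\Box$

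\subsection{Proof of Theorem \ref{main} and Corollary \ref{real}}

Apply Lemma \ref{lift} to the set of pairs of strictly Morse polynomials with equal critical values. Let $f$ belong to the resulting open set and satisfy $S=F_1$. Let $\tilde f$ be non-discriminantal and have the same critical values; then it is strictly Morse. There is a holomorphic map $f'\mapsto\tilde f'$, defined near $f$, which sends $f$ to $\tilde f$ and preserves the critical values.

By (\ref{var}), the differential of this map sends any $g\in P_d$ to a polynomial $\tilde g\in P_d$ defining the same element of $\C^\mu$. Hence $F_d\subset\tilde F_d$, and these spaces coincide because their dimensions are equal. This holds for all $f'$ near $f$. By Lemma \ref{hess}, the vectors $h^m$ and $\tilde h^m$ are proportional for all such $f'$. Taking logarithmic derivatives in the direction $g$, we see that $\tilde\LL\tilde g-\LL g$ is a constant vector. Thus $L=\tilde L$, and therefore $S=\tilde S$. By Proposition \ref{affine},
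$$\tilde F_1\subset\tilde S=S=F_1 .$$
Both $F_1$ and $\tilde F_1$ have dimension $n+1$, so they coincide. Lemma \ref{equiv} completes the proof of the theorem.

The critical points of $f$ do not lie in a hyperplane, since $J\cap P_1=0$, and their critical values are distinct. So the affine map relating $f$ and $\tilde f$ is unique. If both polynomials are real, this map coincides with its complex conjugate. The real affine group has two components, and the corollary follows. \hfill $\Box$

\subsection{Proof of Theorem \ref{few}}

\begin{lemma}
\label{unif}
Let $\sigma\geq3d-1$, and let $f$ be general. Then

a$)$ if $g\in F_d$ and $fg\in F_d$, then $g\in F_1$;

b$)$ an element of $F_d+fF_d$ vanishing at $2N$ critical points of $f$ is zero.
\end{lemma}

\noindent{\it Proof.}
Property a) is Zariski open among non-discriminantal polynomials, so it is enough to check it for $f=\sum x_i^d+\ell^{d-1}$, where $\ell=\sum x_i$. The class of this $f$ is $\ell^{d-1}/d$. By the hard Lefschetz theorem for a product of projective spaces (see \cite{St}), multiplication by $\ell^{d-1}$ is injective on the degree $k$ part of $\C[x]/(x_1^{d-1},\dots,x_n^{d-1})$ if $2k+d-1\leq\sigma$. This includes all $k\leq d$. So, if $g\in F_k\setminus F_{k-1}$ with $2\leq k\leq d$, then $fg$ does not belong to $F_{k+d-2}\supset F_d$.

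The monodromy group of the critical points over the space of strictly Morse polynomials is 2-transitive. Indeed, the conditions that two given distinct points are critical are independent and linear in $f$, so the corresponding incidence variety is irreducible. By Lemma \ref{codim} the group contains a transposition, hence it is the whole symmetric group. Therefore the variety of strictly Morse polynomials with ordered critical points is irreducible.

By a), the subspace $F_d+fF_d\subset\C^\mu$ has dimension $2N-n-1$ on a dense open part of this variety. Some Pl\"ucker coordinate of this subspace is not identically zero. By symmetry none of them is, so all of them are non-zero for general $f$. This implies b). \hfill $\Box$
\medskip

Consider the tuples consisting of a strictly Morse polynomial $f$, a non-discriminantal polynomial $\tilde f$, distinct critical points $p_1,\dots,p_{2N}$ of $f$, and critical points $\tilde p_i$ of $\tilde f$ with $\tilde f(\tilde p_i)=f(p_i)$. Fix such a tuple with general $f$. Let $W,\tilde W\subset\C^{2N}$ be the images of $F_d,\tilde F_d$ under evaluation at these points. By Lemma \ref{lift} and (\ref{var}), $W\subset\tilde W$. By Lemma \ref{unif}b), $\dim W=N=\dim\tilde F_d$. So $W=\tilde W$, and both evaluation maps are injective.

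Let $\tilde g\in\tilde F_1$. Then $\tilde g,\tilde f\tilde g\in\tilde F_d$, so there are $g,r\in F_d$ with the same images in $\C^{2N}$ as these two elements. The element $fg-r$ vanishes at all $p_i$, and Lemma \ref{unif} gives $g\in F_1$. Thus $F_1$ and $\tilde F_1$ have the same $(n+1)$-dimensional image in $\C^{2N}$. After an affine change of coordinates in $\tilde f$ we have $\tilde p_i=p_i$ for all $i$.

The polynomials $\tilde f-f$ and $\partial\tilde f/\partial x_j$ belong to $P_d$ and vanish at the points $p_i$. By Lemma \ref{unif}b) they vanish at all critical points of $f$. So $f$ and $\tilde f$ have the same critical points and values, and Lemma \ref{equiv} applies. \hfill $\Box$

\section{Reconstruction of lower deformations}

Here the weights are arbitrary and $\sigma\geq d$. By Proposition \ref{std}a), the tangent space of $M$ at any $f$ is identified with $F_{d-1}$. The monomials $1,x_1,\dots,x_n$ are among the $e_j$, so a general element of $M$ is strictly Morse, by Sard's theorem and (\ref{var}). The group $\C^*$ acts on $M$ by $f(x)\mapsto t^df(t^{-w_1}x_1,\dots,t^{-w_n}x_n)$. The weights $d-\deg e_j$ of this action are positive, and it multiplies the critical values by $t^d$.

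\subsection{The correspondence defined by critical values}

Let $\Lambda:M\to\C^\mu$ send $f$ to the elementary symmetric functions of its critical values, counted with multiplicities.

\begin{lemma}
The map $\Lambda$ is finite.
\end{lemma}

\noindent{\it Proof.}
It is a quasihomogeneous map with positive weights, so we need only show that $\Lambda^{-1}(0)=\{f_0\}$. Let $\Lambda(f)=0$. Using the $\C^*$-action we can assume that $f$ is close to $f_0$. By the connectedness of Dynkin diagrams \cite{Gab}, a small perturbation with a single critical value has a single critical point. So $f$ belongs to the $\mu=\mbox{const}$ stratum. By Varchenko's theorem \cite{Var}, this stratum is given in the monomial miniversal deformation of $f_0$ by the vanishing of the coefficients of all monomials of degree less than $d$. Hence $f=f_0$. \hfill $\Box$
\medskip

Consider an irreducible component of the variety
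\begin{equation}
\label{corr}
\{(f,\tilde f)\in M\times M\mid \Lambda(f)=\Lambda(\tilde f)\}
\end{equation}
which dominates the first factor. Let $\Gamma$ be its normalization. Both projections $\pi,\tilde\pi:\Gamma\to M$ are finite and surjective.

\begin{proposition}
\label{graph}
The maps $\pi$ and $\tilde\pi$ are isomorphisms.
\end{proposition}

\noindent{\it Proof.}
Let $B\subset M$ be the exceptional set of Lemma \ref{codim}. Take a point of $\Gamma$ whose images $f,\tilde f$ both lie outside $B$. We claim that $\pi$ is a local isomorphism at this point.

Choose an irreducible finite branched cover $Y$ of the germ of $\Gamma$ at this point, on which the common critical values become holomorphic functions $c_1,\dots,c_\mu$. They are distinct at general points of $Y$. So they number the critical points $p_i$ of $f$ and $\tilde p_i$ of $\tilde f$, a point of type $A_2$ being listed twice. Let $Z\subset\C^\mu$ be the image germ of $c=(c_1,\dots,c_\mu)$. We describe $Z$ in terms of $f$.

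{\bf The polynomial $f$ is Morse.} The critical values define a holomorphic map $u:(M,f)\to\C^\mu$ with $c=u\circ\pi$. By (\ref{var}) its differential is the inclusion $F_{d-1}\subset R$. So $u$ is an embedding with image $Z$.

{\bf The polynomial $f$ has a point $p_1=p_2$ of type $A_2$.} Define $u:(M,f)\to\C^{\mu-1}$ by the function $a$ from (\ref{cusp}) and the remaining critical values. Then
$$u\circ\pi=\bar c:=\big((c_1+c_2)/2,c_3,\dots,c_\mu\big).$$
The kernel of $du$ consists of the elements of $F_{d-1}$ vanishing at all critical points. The elements of $R$ with this property form the one-dimensional nilradical, on which $\Res$ is non-zero because the residue pairing is non-degenerate. But $\Res$ vanishes on $F_{d-1}\subset F_{\sigma-1}$. (This is the only place where non-simplicity is used.) So $u$ is again an embedding. By (\ref{cusp}), $Z$ is an embedded copy of the hypersurface $\{y^2=\tau^3\}\subset(M,f)\times\C$, where $y=(c_1-c_2)/2$.

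In both cases the reduced tangent cone of $Z$ is the linear space
$$\{(g(p_1),\dots,g(p_\mu))\mid g\in F_{d-1}\}.$$
Since $F_{d-1}$ contains the coordinate functions, this space lies in the hyperplane $\{c_i=c_j\}$ if and only if $p_i=p_j$. The same description of $Z$ holds in terms of $\tilde f$. Hence $f$ and $\tilde f$ fall into the same case, and in the second case their $A_2$ points have the same pair of numbers. It follows that $u\circ\pi=\tilde u\circ\tilde\pi$ on $Y$, both sides being equal to $c$ or to $\bar c$. The embeddings $u$ and $\tilde u$ therefore have the same image, and the branch of (\ref{corr}) under consideration is the graph of the biholomorphism $\tilde u^{-1}\circ u$. This proves the claim.

The set $B'=\pi(\pi^{-1}B\cup\tilde\pi^{-1}B)$ has codimension at least two in the affine space $M$, so $M\setminus B'$ is simply connected. Over it, $\pi$ is a connected unramified covering, hence has degree one. A finite birational map onto a smooth variety is an isomorphism. The same argument applies to $\tilde\pi$. \hfill $\Box$

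\subsection{Proof of Theorem \ref{lower}}

Let $f$ be strictly Morse and lie outside the projections of the non-dominating components of (\ref{corr}). Let $\tilde f\in M$ have the same critical values. By Proposition \ref{graph}, $\tilde f=\gamma(f)$ for an automorphism $\gamma$ of $M$ whose graph is a component of (\ref{corr}). The connected group $\C^*$ preserves each component, so $\gamma$ commutes with its action.

Let $C\subset M\times\C^n$ be the variety of pairs consisting of a polynomial and one of its critical points. It is smooth and irreducible, because its equations can be solved for the coefficients of $x_1,\dots,x_n$. The map $(f',p)\mapsto(f',f'(p))$ is finite and birational from $C$ onto a hypersurface in $M\times\C$, so $C$ is the normalization of this hypersurface. The automorphism $\gamma\times\mathrm{id}$ preserves the hypersurface. Hence it lifts to a $\C^*$-equivariant automorphism $\hat\gamma$ of $C$.

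The function $x_i\circ\hat\gamma$ has weight $w_i$, so it is the restriction to $C$ of a quasihomogeneous polynomial of degree $w_i$ in $x$ and $\lambda$. All $\lambda_j$ have positive weights, so for fixed $\lambda$ this polynomial belongs to $P_{w_i}$. Restricting $\hat\gamma$ to the critical set of $f$, we get $\tilde F_k\subset F_k$ for all $k$. The dimensions are equal, so the filtrations coincide. It remains to apply Lemma \ref{equiv}. \hfill $\Box$

\section{Reconstruction of projective manifolds}

\subsection{Choice of the degree}

In this section $L=\OO_X(m)$, and $\DD$ is the vector bundle of differential operators of order at most one on $L$. It has rank $n+1$. Its isomorphism class does not depend on $m>0$, since its extension class is proportional to $c_1(L)$.

The manifolds $X\subset\PP^r$ with Hilbert polynomial $\chi$ are parametrized by a variety of finite type. So we can choose the following numbers uniformly in $X$. First choose $b\geq\dim H^0(X,\Lambda^2\DD)$. Next choose $k\geq1$ such that for every $l\geq k$ the manifold $X$ is cut out by forms of degree $l$, all sections of $\OO_X(l)$ are restrictions of such forms, and $\dim H^0(X,\OO(l))=\chi(l)>2b$. Finally, by Serre duality and vanishing, choose $m_0\geq2k$ such that for $m\geq m_0$
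\begin{equation}
\label{van}
H^i(X,\Lambda^j\DD\otimes L^{-q})=0\qquad\mbox{for all } i<n,\ j\geq0,\ q\geq1 .
\end{equation}

\subsection{Variations of critical values}

Fix a Lefschetz pencil on $X$, with critical points $p_i$ and critical values $t_i$, $i=1,\dots,\mu$. On $X\times\PP^1$ denote by $(q)$ the twist by $\OO_{\PP^1}(q)$, and by $t$ the affine coordinate on $\PP^1$. Applying differential operators to the section $s=s_0-ts_1$ of $L(1)$, we get a map $\DD\to L(1)$. Its zero scheme $\Sigma$ consists of the reduced points $(p_i,t_i)$, and has codimension $n+1$. Therefore the ideal sheaf $I_\Sigma$ has the Koszul resolution with terms
\begin{equation}
\label{kos}
\Lambda^j\DD\otimes L^{-j}(-j),\qquad j=1,\dots,n+1.
\end{equation}

\begin{lemma}
\label{quadr}
The sections of $L^2$ vanishing at all $p_i$ form a space of dimension at most $b$.
\end{lemma}

\noindent{\it Proof.}
By (\ref{kos}), the dimension of $H^0(I_\Sigma\otimes L^2)$ is at most the sum of the dimensions of the groups $H^{j-1}(\Lambda^j\DD\otimes L^{2-j}(-j))$. By the K\"unneth formula these groups are
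$$H^{j-2}(X,\Lambda^j\DD\otimes L^{2-j})\otimes H^1(\PP^1,\OO(-j)).$$
For $j=1$ this is zero, for $j=2$ it is $H^0(X,\Lambda^2\DD)$, and for $j\geq3$ it is zero by (\ref{van}). \hfill $\Box$
\medskip

Define $\ev:H^0(X,L)\to\C^\mu$ by $\ev(a)_i=(a/s_1)(p_i)$. This map is injective: if $a\neq0$ were in its kernel, then the space $aH^0(X,L)$ would contradict Lemma \ref{quadr}. Denote its image by $V$. We call $w\in\C^\mu$ a {\em variation} if it is the derivative of $(t_1,\dots,t_\mu)$ under some first order deformation of the whole collection $(X,L,s_0,s_1)$.

\begin{proposition}
\label{twice}
If $w$ and $tw=(t_iw_i)$ are both variations, then $w\in V$.
\end{proposition}

\noindent{\it Proof.}
Let $K_q$ be the complex $\DD(q-1)\to L(q)$ on $X\times\PP^1$, placed in degrees 0 and 1. Restriction to $\Sigma$ and division by $s_1$ define maps of hypercohomology groups
$$\ev_q:\HH^1(K_q)\to\C^\mu .$$
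The sheaf $\DD(-1)$ has no cohomology, so $\HH^1(K_0)=H^0(X,L)$ and $\ev_0=\ev$.

Every variation lies in the image of $\ev_1$. Indeed, a first order deformation of $(X,L)$ is trivial on the charts $U_\alpha$ of an affine covering, and is glued by a cocycle $\xi_{\alpha\beta}$ with values in $\DD$. In these charts $s$ deforms to $s+\varepsilon\dot s_\alpha$, where $\dot s_\alpha-\dot s_\beta=\xi_{\alpha\beta}s$. These data define a class in $\HH^1(K_1)$. By (\ref{var}), the derivative of $t_i$ is $\dot s_\alpha(p_i,t_i)/s_1(p_i)$.

The map $\ev_2$ is injective. Its kernel is the first cohomology group of the kernel sheaf of $\DD(1)\to L(2)$. By (\ref{kos}), this group vanishes provided that
$$H^{j-1}\big(\Lambda^j\DD\otimes L^{1-j}(2-j)\big)=0,\qquad j=2,\dots,n+1.$$
By (\ref{van}), the only K\"unneth summand that can be non-zero contains $H^n(X,\cdot)$. It occurs for $j=n+1$, and its second factor is $H^0(\PP^1,\OO(1-n))$. This factor is zero because $n\geq2$.

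Now let $w=\ev_1(\beta)$ and $tw=\ev_1(\beta')$. Then $\ev_2(t\beta-\beta')=0$, so $t\beta-\beta'=0$. The sequence of complexes
$$0\to K_0\xrightarrow{\ (1,\,t)\ }K_1\oplus K_1\xrightarrow{\ (t,\,-1)\ }K_2\to0$$
is exact. Hence $\beta$ comes from $\HH^1(K_0)$, and $w\in V$. \hfill $\Box$

\subsection{Proof of Theorem \ref{pencil}}
\label{endpen}

Fix $X$. Let $T$ be the variety of Lefschetz pencils of degree $m$ on $X$; it is open and dense in $H^0(X,L)^2$. Let $T'$ be the variety of Lefschetz pencils of degree $m$ on all manifolds under consideration. Apply Lemma \ref{lift} to the set of pairs with equal critical values. Take such a pair over $T^0$, and mark the objects related to the second pencil by tildes. Every variation of critical values produced by deforming the pencil on $X$ is then also a variation for $\tilde X$.

For $a\in H^0(X,L)$, the deformations $(s_0+\varepsilon a,s_1)$ and $(s_0,s_1-\varepsilon a)$ give the variations $\ev(a)$ and $t\ev(a)$. Proposition \ref{twice}, applied to $\tilde X$, shows that $V\subset\tilde V$. Both spaces have dimension $\chi(m)$. So there is a linear isomorphism
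$$\theta:H^0(X,L)\to H^0(\tilde X,\tilde L)$$
commuting with the evaluation maps. Since $\ev(s_1)=(1,\dots,1)$ and $\ev(s_0)=(t_1,\dots,t_\mu)$, it sends $s_0,s_1$ to $\tilde s_0,\tilde s_1$. Using $\theta$, we embed both $X$ and $\tilde X$ into the projective space of linear functionals on $H^0(X,L)$. Both are irreducible of dimension $n$, so it remains to prove that $\tilde X\subset X$.

Let $u_1,\dots,u_e$ be a basis of $H^0(X,\OO(k))$, so that $e>2b$. Let $v,v'$ be non-zero sections of $\OO_X(m-k)$. Consider the vectors
$$A=\big(\theta(u_\alpha v)\big)_{\alpha=1}^e,\qquad A'=\big(\theta(u_\alpha v')\big)_{\alpha=1}^e$$
of sections of $\tilde L$. We claim that $A\wedge A'\equiv0$ on $\tilde X$.

The components of $A\wedge A'$ are sections of $\tilde L^2$ vanishing at all $\tilde p_i$. By Lemma \ref{quadr} they span a space of dimension at most $b$. Hence the values of $A\wedge A'$ at the points of $\tilde X$ also span a subspace of dimension at most $b$ in $\Lambda^2\C^e$. This subspace has a basis of decomposable bivectors, so it lies in $\Lambda^2Q$ for some $Q\subset\C^e$ with $\dim Q\leq2b<e$. Wherever $A\wedge A'\neq0$, the value of $A$ belongs to $Q$. If this happened on a non-empty open set, the components of $A$ would be linearly dependent. They are independent, because the sections $u_\alpha v$ are. This proves the claim.

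A point of $\tilde X$ defines a non-zero linear functional $\nu$ on the forms of degree $m$ on $\PP^r$, which vanishes on the ideal of $X$. By the claim,
$$\nu(uv)\,\nu(u'v')=\nu(uv')\,\nu(u'v)$$
for all forms $u,u'$ of degree $k$ and $v,v'$ of degree $m-k$. Choose a linear form $y$ with $\nu(y^m)=1$, and pass to the affine chart $\{y=1\}$. Taking $u'=v'=1$, we get $\nu(uv)=\nu(u)\nu(v)$ whenever $\deg u\leq k$ and $\deg v\leq m-k$. By induction on the degree of a monomial, $\nu$ is evaluation at a point of this chart. This point lies on $X$, because $X$ is cut out by forms of degree $m$. Thus $\tilde X\subset X$. \hfill $\Box$

\end{document}
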